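\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\newcommand{\Chan}{\mathcal{N}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Proc}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Env}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\cmay}{\chi^{\mathsf{may}}}
\newcommand{\cfair}{\chi^{\mathsf{fair}}}
\newcommand{\eqD}{=^{\D}_{\Diamond}}
\newcommand{\eqB}{=^{\D}_{\Box}}
\newcommand{\eqM}{=^{\D}_{\mathsf{may}}}
\newcommand{\eqF}{=^{\D}_{\mathsf{fair}}}

\begin{document}

\begin{frontmatter}

\title{A direct approach to the characterization of probabilistic testing equivalences}
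\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probabilistic processes can be compared externally, by observers that report success, or internally, by closing a basic observable under contexts.
Chen, Fu, Long and Wu proved that in randomized CCS the two methods agree for both may and fair testing, and that fair testing is strictly finer than may testing.
In this paper, a short and self-contained proof of their theorem is given.
Both testing characteristics are expressed by one classical operator, the least excessive majorant, and one formula describes this operator inside a context.
The theorem follows from instances of that formula, with no decomposition, approximation or rewriting of transition sequences.
Their congruence and spectrum theorems are recovered by the same method.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Testing theory, which goes back to De Nicola and Hennessy~\cite{DH84}, identifies two processes when no observer can tell them apart.
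May testing asks whether success is reachable.
Fair testing, due to Brinksma et al.~\cite{BRV95} and to Natarajan and Cleaveland~\cite{NC95}, asks whether success stays reachable after every internal computation.
These \emph{external} definitions rely on a special success action.
Boreale et al.~\cite{BDP99} and Fu and Zhu~\cite{FZ15} gave \emph{internal} definitions, which start from a basic observable and require closure under contexts.

With probabilistic choice, the verdict of a test becomes a number~\cite{YL92,DGHM08,DGHM09}.
Chen, Fu, Long and Wu~\cite{CFLW25} developed both kinds of definition for the randomized CCS model (RCCS) of Fu~\cite{Fu21}.
Their main result~\cite[Theorems 12 and 17]{CFLW25} identifies the internal box and diamond equivalences with the external fair and may equivalences: for every testing context $\D$,
\begin{equation}
\label{eq:main}
(\eqF)\;=\;(\eqB)\;\subsetneq\;(\eqD)\;=\;(\eqM).
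\end{equation}
Their proof, the only earlier one we know of, works on transition sequences of distributions.
It splits sequences along convex combinations and approximates them by degenerate ones.
It then removes the synchronizations with an observer one at a time, by an iterative procedure that needs an invariant and a termination argument.
Strong bisimilarity and further inductions deal with contexts.

In this paper, we prove (\ref{eq:main}) by inspecting single transitions.
The best expected value of a payoff $f$ is the least function $\Env f\ge f$ that no internal transition increases on average.
This principle belongs to optimal stopping and gambling theory~\cite{Snell52,DS65}.
It is familiar in verification as the least fixed point description of reachability probabilities and rewards~\cite{BK08,BKMW24}, and Deng et al.~\cite{DGHM11} have used least fixed points and rewards in probabilistic testing.
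The point here is that the fair characteristic is obtained by applying $\Env$ \emph{twice}.
A statement about $\Env$ for arbitrary payoffs therefore covers both kinds of testing, as well as the passage between them.

The definitions, the auxiliary observers and the final reduction between the two kinds of equivalence follow~\cite{CFLW25}, and our separating examples are trimmed versions of theirs.
What we replace is the analysis on which that reduction rests.
No result of~\cite{CFLW25} is assumed.

\paragraph{Contributions}
\begin{enumerate}
\item We express both characteristics through $\Env$ (Lemma~\ref{lem:envelope}) and prove an \emph{exit formula} for $\Env$ inside a context (Lemma~\ref{lem:exit}).
\item We deduce (\ref{eq:main}) in full generality, for all testing contexts and all finitely supported distributions, with unguarded recursion allowed (Theorem~\ref{thm:main}).
The whole proof consists of Lemmas~\ref{lem:envelope}--\ref{lem:observers} and the argument following the theorem, and it cites no outside result.
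\item As applications, we reprove the congruence and spectrum theorems~\cite[Theorems 19 and 30]{CFLW25} (Theorems~\ref{thm:congruence} and~\ref{thm:spectrum}).
The main theorem does not depend on them.
\end{enumerate}
Table~\ref{tab:compare} sets the two proofs of (\ref{eq:main}) side by side.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.57\textwidth}p{0.33\textwidth}}
\toprule
Ingredient of the proof in~\cite{CFLW25} & Replacement\\
\midrule
Splitting of sequences, outcome sets and degenerate witnesses (Lemma 2 to Corollary 7) & Lemma~\ref{lem:envelope}\\
Iterated removal of synchronizations (Lemmas 10 and 14) & Lemma~\ref{lem:exit} with exits of value $0$ or $1$\\
Strong bisimilarity and inductions for localization and renaming (Proposition 9, Lemmas 13 and 16) & Lemma~\ref{lem:exit} with no exits\\
Strictness, by an induction on transitions in all term contexts (Lemma 11 and the example after it) & Lemma~\ref{lem:exit} with a redundant exit\\
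\bottomrule
\end{tabular}
\caption{The original proof and the present one.}
\label{tab:compare}
\end{table}

\paragraph{Organization}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:envelope} studies the operator $\Env$.
Section~\ref{sec:equivalences} proves the main theorem and states the congruence result.
Section~\ref{sec:spectrum} adds weak bisimilarity to the picture, and Section~\ref{sec:conclusion} contains closing remarks.
The appendices prove the two applications.

\section{Revisiting randomized CCS}
\label{sec:model}

This section fixes notation for the model of~\cite{Fu21,CFLW25}.

\subsection{The RCCS model}

Fix an infinite set $\Chan$ of channels.
The labels $\ell$ are the elements of $\Lab=\Chan\cup\overline{\Chan}$, with $\overline{\overline a}=a$, and an action $\alpha$ is a label or $\tau$.
Terms are generated by
\[
S,T::=\nil ~\Big|~ X ~\Big|~ \sum_{i\in I}\alpha_i.T_i ~\Big|~ \bigoplus_{i\in I}p_i\tau.T_i ~\Big|~ S\mid T ~\Big|~ (L)T ~\Big|~ \fix X.T,
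\]
where $I$ is finite and nonempty, $L\subseteq\Chan$ is finite, and the numbers $p_i\in(0,1)$ sum to $1$.
Terms are syntactic objects, and trailing $\nil$'s are dropped.
The set $\Proc$ of \emph{processes} consists of the terms without free variables.
Those without $\bigoplus$ are the CCS processes.
The set $\Proc^\omega\supseteq\Proc$ is obtained by admitting one more action $\omega\notin\Lab$, which has no complement and cannot be localized.

We write $\Dist(\X)$ for the finitely supported probability distributions on $\X$, and $\delta_P$, or just $P$, for the point mass at $P$.
Operations on processes are extended linearly in each argument.
Thus $h(\mu)=\sum_P\mu(P)\delta_{h(P)}$ for a map $h$ on processes, and $\mu\mid\nu=\sum_{P,Q}\mu(P)\nu(Q)\delta_{P\mid Q}$.
The finite set of all channels occurring in the support of $\mu$ is $\Chan(\mu)$.
A renaming such as $\mu[a\mapsto b]$ acts on global (that is, unlocalized) occurrences.

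Transitions lead from processes to distributions and are generated by the rules
\begin{gather*}
\frac{}{\sum_i\alpha_i.T_i\xrightarrow{\alpha_j}\delta_{T_j}}\qquad
\frac{}{\bigoplus_ip_i\tau.T_i\xrightarrow{\tau}\sum_ip_i\delta_{T_i}}\qquad
\frac{T\{\fix X.T/X\}\xrightarrow{\alpha}\rho}{\fix X.T\xrightarrow{\alpha}\rho}\\[1ex]
\frac{P\xrightarrow{\alpha}\rho}{P\mid Q\xrightarrow{\alpha}\rho\mid Q}\qquad
\frac{Q\xrightarrow{\alpha}\theta}{P\mid Q\xrightarrow{\alpha}P\mid\theta}\qquad
\frac{P\xrightarrow{\ell}\rho\quad Q\xrightarrow{\overline\ell}\theta}{P\mid Q\xrightarrow{\tau}\rho\mid\theta}\qquad
\frac{P\xrightarrow{\alpha}\rho\quad\alpha\notin L\cup\overline L}{(L)P\xrightarrow{\alpha}(L)\rho}.
\end{gather*}
We abbreviate $P\xrightarrow{\tau}\rho$ to $P\to\rho$.

\subsection{Distribution-based semantics and characteristics}

An \emph{internal step} takes a distribution $\mu$ to
\begin{equation}
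\label{eq:step}
\mu+c(\rho-\delta_P),\qquad\text{where }P\to\rho\text{ and }0<c\le\mu(P).
\end{equation}
We write $\mu\rightsquigarrow\nu$ if finitely many steps, possibly none, lead from $\mu$ to $\nu$.
The \emph{may} and \emph{fair characteristics} of a predicate $\varphi\subseteq\Proc^\omega$ are
\[
\cmay_\varphi(\mu):=\sup\{\nu(\varphi):\mu\rightsquigarrow\nu\},\qquad
\cfair_\varphi(\mu):=\inf\{\cmay_\varphi(\nu):\mu\rightsquigarrow\nu\}.
\]
The subscript $\Lab$ stands for the predicate ``has a transition with a label in $\Lab$'', and the subscript $\omega$ for ``has an $\omega$-transition''.
The indicator function of $\varphi$ is $\one_\varphi$.

\section{An envelope-based framework for probabilistic testing}
\label{sec:envelope}

The two lemmas of this section use only the relation $\to$, and not the syntax.

\subsection{Characteristics as envelopes}

A set $\X\subseteq\Proc^\omega$ is \emph{closed} if $P\in\X$ and $P\to\rho$ imply $\rho\in\Dist(\X)$.
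A \emph{payoff} on a closed set $\X$ is a function $f:\X\to[0,1]$.
We always extend it to distributions by $f(\mu):=\sum_P\mu(P)f(P)$.
The pointwise maximum of two payoffs is $f\vee g$.

\begin{definition}[Envelope]
A payoff $u$ is \emph{excessive} if $u(\rho)\le u(P)$ whenever $P\to\rho$.
The \emph{envelope} of a payoff $f$ is the payoff $\Env f(P):=\sup\{f(\nu):\delta_P\rightsquigarrow\nu\}$.
\end{definition}

Taking envelopes clearly commutes with restriction to a closed set.
The next lemma is the principle of Snell and of Dubins and Savage~\cite{Snell52,DS65}, adapted to the steps (\ref{eq:step}).

\begin{lemma}
\label{lem:envelope}
Let $f$ be a payoff on a closed set $\X$.
Then $\Env f$ is the least excessive payoff above $f$, and $\Env f(\mu)=\sup\{f(\nu):\mu\rightsquigarrow\nu\}$ for all $\mu\in\Dist(\X)$.
\end{lemma}

\begin{proof}
Denote the supremum by $s(\mu)$.
A step from $\nu$ to $\nu'$ gives a step from $p\nu+(1-p)\theta$ to $p\nu'+(1-p)\theta$, for any $\theta$ and $p\in(0,1]$: replace $c$ by $pc$ in (\ref{eq:step}).
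So if $\delta_P\rightsquigarrow\nu_P$ for each $P$ in the finite support of $\mu$, running these sequences in turn yields $\mu\rightsquigarrow\sum_P\mu(P)\nu_P$.
Taking suprema gives $s(\mu)\ge\Env f(\mu)$.
If $P\to\rho$, then $\delta_P\rightsquigarrow\rho$, and hence $\Env f(P)\ge s(\rho)\ge\Env f(\rho)$.
Thus $\Env f$ is excessive, and the empty sequence shows $\Env f\ge f$.

Now let $u\ge f$ be excessive.
A step changes the value of $u$ by $c(u(\rho)-u(P))\le0$.
So $\mu\rightsquigarrow\nu$ implies $f(\nu)\le u(\nu)\le u(\mu)$, that is, $s(\mu)\le u(\mu)$.
For point masses this says $\Env f\le u$, and for $u=\Env f$ it says $s(\mu)\le\Env f(\mu)$.
\qed
\end{proof}

For a predicate $\varphi$, define the \emph{may value} $m_\varphi:=\Env\one_\varphi$ and the \emph{risk} $r_\varphi:=\Env(1-m_\varphi)$.
Two applications of Lemma~\ref{lem:envelope} give
\begin{equation}
\label{eq:char}
\cmay_\varphi(\mu)=m_\varphi(\mu),\qquad \cfair_\varphi(\mu)=1-r_\varphi(\mu).
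\end{equation}

\begin{example}
Let $Q:=\fix X.(\frac13\tau.a\oplus\frac13\tau.\nil\oplus\frac13\tau.X)$.
A payoff $u$ on the closed set $\{Q,a,\nil\}$ is excessive exactly when $u(Q)\ge\frac12(u(a)+u(\nil))$.
On $(Q,a,\nil)$ we therefore have $m_\Lab=(\frac12,1,0)$ and $r_\Lab=(\frac12,0,1)$.
In particular $\cmay_\Lab(Q)=\frac12$, although no finite sequence attains this value.
\end{example}

\subsection{Envelopes inside a context}

A process placed in a parallel context keeps its internal transitions and may acquire new ones.

\begin{definition}[Embedding]
An \emph{embedding} of a closed set $\X$ is an injective map $h:\X\to\Proc^\omega$ together with sets $E(P)$ of distributions, called \emph{exits}, such that for all $P\in\X$,
\[
\{\sigma:h(P)\to\sigma\}=\{h(\rho):P\to\rho\}\cup E(P).
\]
\end{definition}

The union need not be disjoint, and an exit may lead back into the image of $h$.
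As usual in dynamic programming, taking an exit can be treated as stopping and collecting the value of that exit.

\begin{lemma}[Exit formula]
\label{lem:exit}
Let $h$ be an embedding and $g$ a payoff on $\Proc^\omega$.
Then
\[
(\Env g)\circ h=\Env\big((g\circ h)\vee e\big),\qquad\text{where } e(P):=\sup_{\sigma\in E(P)}\Env g(\sigma)\text{ and }\sup\emptyset:=0.
\]
\end{lemma}

\begin{proof}
Put $v:=\Env g$ and $f:=(g\circ h)\vee e$.
Since $v$ is excessive and $v\ge g$, the payoff $v\circ h$ is excessive and lies above both $e$ and $g\circ h$.
Hence $\Env f\le v\circ h$ by Lemma~\ref{lem:envelope}.

For the converse, set $u(h(P)):=\Env f(P)$, and $u:=v$ outside the image of $h$.
Then $g\le u\le v$.
Every internal transition is of one of three kinds.
\begin{itemize}
\item If $R\to\sigma$ with $R$ outside the image, then $u(\sigma)\le v(\sigma)\le v(R)=u(R)$.
\item If $h(P)\to h(\rho)$ with $P\to\rho$, then $u(h(\rho))=\Env f(\rho)\le\Env f(P)=u(h(P))$.
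\item If $h(P)\to\sigma$ with $\sigma\in E(P)$, then $u(\sigma)\le v(\sigma)\le e(P)\le\Env f(P)=u(h(P))$.
\end{itemize}
So $u$ is excessive.
Lemma~\ref{lem:envelope} gives $v\le u$, and in particular $v\circ h\le\Env f$.
\qed
\end{proof}

\section{Direct approach to probabilistic testing equivalences}
\label{sec:equivalences}

We recall the four equivalences of~\cite{CFLW25} and then apply the exit formula to them.

\subsection{Internal and external equivalences}

A \emph{testing context} is a set $\D\subseteq\Dist(\Proc)$ that contains the point masses of all CCS processes and is closed under parallel composition, localization and renaming.
A relation $\mathcal R$ on $\Dist(\Proc)$ is \emph{$\D$-extensional} if $\mu_1\mathrel{\mathcal R}\mu_2$ implies $(\mu_1\mid\nu)\mathrel{\mathcal R}(\mu_2\mid\nu)$ and $(L)\mu_1\mathrel{\mathcal R}(L)\mu_2$ for all $\nu\in\D$ and all finite $L\subseteq\Chan$.
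It \emph{respects} a function if that function agrees on related distributions.

\begin{definition}[Diamond and box equivalences]
The relation $\eqD$ is the largest $\D$-extensional relation that respects $\cmay_\Lab$.
The relation $\eqB$ is the largest one that respects $\cfair_\Lab$.
\end{definition}

The set $\D^\omega$ of \emph{observers} consists of the members of $\Dist(\Proc^\omega)$ of the form $\theta[a\mapsto\omega]$ with $\theta\in\D$.
As $\omega$ has no complement, $\overline a$ has no global occurrence in such a $\theta$.
We do not insist that $a$ occur in $\theta$.
This only adds observers without $\omega$, which distinguish nothing.

\begin{definition}[May and fair equivalences]
For $\mu_1,\mu_2\in\Dist(\Proc)$, we write $\mu_1\eqM\mu_2$ if $\cmay_\omega(\mu_1\mid o)=\cmay_\omega(\mu_2\mid o)$ for all $o\in\D^\omega$.
The relation $\eqF$ is defined in the same way from $\cfair_\omega$.
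\end{definition}

For $o\in\D^\omega$, $\nu\in\D$, a finite set $L$ and a fresh channel $w$, we have
\begin{equation}
\label{eq:closure}
o[\omega\mapsto w]\in\D,\qquad \nu\mid o\in\D^\omega,\qquad (L)o\in\D^\omega.
\end{equation}
Indeed, if $o=\theta[a\mapsto\omega]$, then $o[\omega\mapsto w]=\theta[a\mapsto w]\in\D$.
Composing this with $\nu$, or localizing it, and then renaming $w$ to $\omega$ gives the other two claims.

\subsection{The correspondence theorem}

We first consider embeddings without exits.

\begin{lemma}
\label{lem:regroup}
Let $\chi$ be $\cmay$ or $\cfair$.
For $\mu,\nu\in\Dist(\Proc)$, $o\in\Dist(\Proc^\omega)$ and finite $L\subseteq\Chan$,
\begin{enumerate}
\item $\chi_\omega((\mu\mid\nu)\mid o)=\chi_\omega(\mu\mid(\nu\mid o))$;
\item $\chi_\omega((L)\mu\mid o)=\chi_\omega(\mu\mid(L)o)$;
\item $\chi_\omega(\mu\mid o)=\chi_\Lab\big((L)(\mu\mid o[\omega\mapsto w])\big)$, provided $\Chan(\mu\mid o)\subseteq L$ and $w\in\Chan\setminus L$.
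\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $h$ is an embedding without exits and $\one_{\varphi'}\circ h=\one_\varphi$.
Lemma~\ref{lem:exit} gives $m_{\varphi'}\circ h=m_\varphi$ and, applied again, $r_{\varphi'}\circ h=r_\varphi$.
So $\chi_{\varphi'}\circ h=\chi_\varphi$ by (\ref{eq:char}).
Each of the following maps is of this kind, for the predicates in the corresponding statement.
\begin{enumerate}
\item $(P\mid Q)\mid O\mapsto P\mid(Q\mid O)$.
On either side, an internal transition is a $\tau$-transition of one component or a synchronization of two, and $\omega$ is enabled exactly when $O$ enables it.
\item $(L)P\mid O\mapsto P\mid(L)O$.
On either side, an internal transition is a $\tau$-transition of $P$ or $O$, or a synchronization on a channel outside $L$.
Again $\omega$ is enabled exactly when $O$ enables it.
\item $R\mapsto(L)(R[\omega\mapsto w])$, on the set of $R\in\Proc^\omega$ with $\Chan(R)\subseteq L$.
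Since $\overline w$ does not occur, the renaming creates no synchronization.
The localization keeps all $\tau$-transitions and blocks every occurring label except $w$.
\qed
\end{enumerate}
\end{proof}

Next come two observers, taken from~\cite[Lemmas 10 and 14]{CFLW25} up to the name of the success action.
Any synchronization makes the first succeed and makes the second lose its ability to succeed.

\begin{lemma}
\label{lem:observers}
For a finite nonempty $L\subseteq\Chan$, let
\[
O^+:=\sum_{\ell\in L\cup\overline L}\ell.\omega,\qquad O^-:=\omega+\sum_{\ell\in L\cup\overline L}\ell.\nil.
\]
Then every $\mu\in\Dist(\Proc)$ with $\Chan(\mu)\subseteq L$ satisfies
\[
\cmay_\omega(\mu\mid O^+)=\cmay_\Lab(\mu),\quad
\cfair_\omega(\mu\mid O^+)=\cfair_\Lab(\mu),\quad
\cfair_\omega(\mu\mid O^-)=1-\cmay_\Lab(\mu).
\]
\end{lemma}

\begin{proof}
The maps $h^\pm(P):=P\mid O^\pm$ are embeddings of $\{P\in\Proc:\Chan(P)\subseteq L\}$, with the synchronizations as exits.
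So $P$ has an exit exactly when $\one_\Lab(P)=1$.

The exits of $h^+$ lead into the closed set $\{P'\mid\omega:P'\in\Proc\}$.
On this set $m_\omega=1$, and hence $r_\omega=0$.
Also $\one_\omega\circ h^+=0$.
Lemma~\ref{lem:exit}, with $g=\one_\omega$ and then with $g=1-m_\omega$, gives
\[
m_\omega\circ h^+=\Env(0\vee\one_\Lab)=m_\Lab,\qquad
r_\omega\circ h^+=\Env\big((1-m_\Lab)\vee0\big)=r_\Lab.
\]
The exits of $h^-$ lead into the closed set $\Proc$.
On this set $m_\omega=0$, and hence $r_\omega=1$.
Also $m_\omega\circ h^-=1$, because $O^-$ enables $\omega$.
Lemma~\ref{lem:exit} with $g=1-m_\omega$ gives
\[
r_\omega\circ h^-=\Env(0\vee\one_\Lab)=m_\Lab.
\]
Average the three identities over $\mu$ and use (\ref{eq:char}).
\qed
\end{proof}

Both $O^+$ and $O^-$ are renamings of CCS processes, so they belong to every $\D^\omega$.

\begin{theorem}[External characterizations]
\label{thm:main}
For every testing context $\D$,
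\begin{enumerate}
\item $(\eqD)=(\eqM)$;
\item $(\eqB)=(\eqF)$;
\item $(\eqF)\subsetneq(\eqM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The equalities.}
Let $\chi$ be $\cmay$ or $\cfair$, and let $=_{\mathrm{int}}$ and $=_{\mathrm{ext}}$ be the internal and external relations defined from it.

Suppose $\mu_1=_{\mathrm{int}}\mu_2$ and $o\in\D^\omega$.
Take a finite $L$ containing the channels of $\mu_1$, $\mu_2$ and $o$, and take $w\notin L$.
By (\ref{eq:closure}) and extensionality, the distributions $(L)(\mu_i\mid o[\omega\mapsto w])$ for $i=1,2$ are related, so $\chi_\Lab$ agrees on them.
Lemma~\ref{lem:regroup}(3) gives $\chi_\omega(\mu_1\mid o)=\chi_\omega(\mu_2\mid o)$.
Hence $\mu_1=_{\mathrm{ext}}\mu_2$.

Conversely, $=_{\mathrm{ext}}$ is $\D$-extensional by (\ref{eq:closure}) and Lemma~\ref{lem:regroup}(1,2).
It respects $\chi_\Lab$ by Lemma~\ref{lem:observers}, using $O^+$ with an $L$ that contains the channels of both distributions.
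So it is contained in the largest such relation, $=_{\mathrm{int}}$.

\emph{The inclusion.}
The relation $\eqF$ is $\D$-extensional, and it respects $\cmay_\Lab$ by Lemma~\ref{lem:observers}, now using $O^-$.
So it is contained in $\eqD$, which equals $\eqM$.

\emph{Strictness.}
The process $a$ has no internal transition, whereas $a+\tau\to\nil$.
Thus $\cfair_\Lab(a)=1$ and $\cfair_\Lab(a+\tau)=0$, and by the second equality these processes are not fair equivalent.

To see that they are may equivalent, apply Lemma~\ref{lem:exit} with $g=\one_\omega$ to the embeddings $O\mapsto R\mid O$ of $\Proc^\omega$.
For $R=\nil$ there are no exits, so $m_\omega(\nil\mid\cdot)=\Env\one_\omega$.
For $R=a$ the exits are the distributions $\nil\mid\theta$ with $O\xrightarrow{\overline a}\theta$; let $e$ be the resulting exit payoff.
For $R=a+\tau$ there is one further exit, $\nil\mid O$.
Therefore
\[
m_\omega\big((a+\tau)\mid\cdot\big)=\Env(\one_\omega\vee e\vee\Env\one_\omega)=\Env(\one_\omega\vee e)=m_\omega(a\mid\cdot).
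\]
The middle equality holds because every excessive payoff above $\one_\omega$ already lies above $\Env\one_\omega$.
Averaging over an observer gives $a+\tau\eqM a$.
\qed
\end{proof}

\subsection{The congruence property}
\label{sec:congruence}

The proof of (\ref{eq:main}) is now complete.
Our first application is the congruence theorem of~\cite{CFLW25}.
Open terms are called equivalent if all their closed instances, in the calculus under consideration, are equivalent.

\begin{theorem}[Congruence]
\label{thm:congruence}
Let $\simeq$ be any of the relations in Theorem~\ref{thm:main}.
\begin{enumerate}
\item It is preserved by composition with members of $\D$, by localization and by convex combination.
\item If $\D=\Dist(\Proc)$, it is a congruence on RCCS.
If $\D$ consists of the point masses of CCS processes, it is a congruence on CCS.
In both cases recursion is included.
\end{enumerate}
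\end{theorem}

The choice operators are handled by the exit formula, and recursion by exhibiting one excessive payoff.
Appendix~\ref{app:congruence} has the details.

\section{The place of weak bisimilarity}
\label{sec:spectrum}

We recall probabilistic weak bisimilarity~\cite{Segala95,TH15}.
A \emph{scheduler} repeatedly chooses, at random and depending on the history, either to stop or to take a transition of the current process.
We write $Q\stackrel{\alpha}{\Longrightarrow}\rho$ if, under some scheduler, the run from $Q$ almost surely stops with visible trace $\alpha$ (the empty trace if $\alpha=\tau$), and its last process has distribution $\rho$.
Here $\rho$ may have countable support.

An equivalence on $\Proc$ is a \emph{weak bisimulation} if, for related $P$ and $Q$, each transition $P\xrightarrow{\alpha}\sigma$ is matched by some $Q\stackrel{\alpha}{\Longrightarrow}\rho$ such that $\sigma$ and $\rho$ give the same mass to every class.
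There is a largest weak bisimulation~\cite{TH15}, denoted by $\approx$.
For distributions, $\mu_1\approx\mu_2$ means that they give the same mass to every class of $\approx$.

\begin{theorem}[Spectrum]
\label{thm:spectrum}
For every testing context $\D$, we have $(\approx)\subsetneq(\eqB)\subsetneq(\eqD)$ on $\Dist(\Proc)$.
\end{theorem}

The reason for the first inclusion is that an excessive payoff stays excessive when it is minimized over bisimilarity classes.
Appendix~\ref{app:spectrum} has the details.

\section{Conclusion}
\label{sec:conclusion}

We have derived the correspondence theorem of Chen, Fu, Long and Wu from two facts.
The may and fair characteristics are a single and a double envelope, and a context changes an envelope only through the values of its exits.
Neither fact needs finite branching, a finite state space or an optimal scheduler.

Since Section~\ref{sec:envelope} does not use the syntax, it applies to any probabilistic transition system whose transitions have finite support.
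For another calculus, what has to be supplied is the maps of Lemma~\ref{lem:regroup}, the observers of Lemma~\ref{lem:observers} and a separating pair.
We have not revisited the pCSP case study of~\cite{CFLW25} or its comparison with the classical equivalences.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Proofs for Section~\ref{sec:congruence}}
\label{app:congruence}

Both appendices use Lemma~\ref{lem:exit} for the embedding $O\mapsto R\mid O$, where $R\in\Proc$:
\begin{equation}
\label{eq:parallel}
(\Env g)(R\mid\cdot)=\Env\big(g(R\mid\cdot)\vee e_R\big).
\end{equation}
Here $e_R(O)$ is the supremum of $\Env g(\rho\mid O)$ over $R\to\rho$, and of $\Env g(\rho\mid\theta)$ over $R\xrightarrow{\ell}\rho$ and $O\xrightarrow{\overline\ell}\theta$.

The first part of Theorem~\ref{thm:congruence} follows from Theorem~\ref{thm:main} and from (\ref{eq:char}), which shows that both characteristics commute with convex combinations.
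For the second part, all terms and observers are taken from the chosen calculus, RCCS or CCS.
Transitions do not leave that calculus, so (\ref{eq:parallel}) can be read on its observer processes.
By (\ref{eq:char}), it suffices to test with these processes.

\paragraph{Localization and composition}
The map $(P\mid Q)\mid O\mapsto(Q\mid P)\mid O$ is an embedding without exits, so $P\mid Q\simeq Q\mid P$ as in Lemma~\ref{lem:regroup}.
With the first part, this shows that $\simeq$ is preserved by localization and by composition on either side.

\paragraph{Choice and unfolding}
Suppose that every transition of $P$ or $Q$ is matched by a transition of the other with the same action and a $\simeq$-related target.
Since $\simeq$ implies may equivalence, $e_P=e_Q$ for $g=\one_\omega$.
Then (\ref{eq:parallel}) gives $m_\omega(P\mid\cdot)=m_\omega(Q\mid\cdot)$.
In the fair case we also have $e_P=e_Q$ for $g=1-m_\omega$, and (\ref{eq:parallel}) gives $r_\omega(P\mid\cdot)=r_\omega(Q\mid\cdot)$.
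So $P\simeq Q$.
It follows that $\simeq$ is preserved by $\sum$ and, by convex combination, by $\bigoplus$.
It also follows that $\fix X.T\simeq T\{\fix X.T/X\}$, since the two sides have the same transitions.

\paragraph{Recursion}
Let $S\simeq T$.
After substituting processes for the other variables, we may assume that only $X$ is free.
Put $A:=\fix X.S$ and $B:=\fix X.T$, so that $B\simeq T\{B/X\}\simeq S\{B/X\}$.
A \emph{context} $C$ is a term without free variables that may contain a new constant $[\,]$ any number of times, and $C[P]$ is the result of replacing that constant by $P$.
The next claim is proved by Milner's method of induction on inferences~\cite{Milner89}.

\begin{claim}
\label{claim:recursion}
If $C[A]\xrightarrow{\alpha}\sigma$, then there are a process $R\simeq C[B]$ and a distribution $\vartheta$ on contexts such that $\sigma=\vartheta[A]$ and $R\xrightarrow{\alpha}\vartheta[B]$.
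\end{claim}

\begin{proof}
We use induction on the height of the inference, for all $C$ at once.
If $C$ is a choice term of either kind, take $R=C[B]$.
If $C$ is $C_1\mid C_2$ or $(L)C_1$, apply the induction hypothesis to each premise, and form $R$ from $C[B]$ by replacing each moving component $C_i[B]$ with the process obtained for it.
The same rule gives the required transition, and $R\simeq C[B]$ by the cases of composition and localization.

If $C=[\,]$, let $C':=S\{[\,]/X\}$.
If $C=\fix Y.U$, let $C':=U\{C/Y\}$.
In both cases the premise is $C'[A]\xrightarrow{\alpha}\sigma$, and $C'[B]\simeq C[B]$.
The induction hypothesis for $C'$ finishes the proof.
\qed
\end{proof}

Let $g:=\one_\Lab$ in the may case and $g:=1-m_\Lab$ in the fair case.
By Theorem~\ref{thm:main}, $\simeq$ respects $v:=\Env g$.
Define
\[
u(P):=\inf\{v(C[B]):C[A]=P\}.
\]
The set is nonempty, since $P$ is itself a context.
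If $P=C[A]\to\sigma$, then Claim~\ref{claim:recursion} gives
\[
u(\sigma)=u(\vartheta[A])\le v(\vartheta[B])\le v(R)=v(C[B]).
\]
Taking the infimum over $C$ shows that $u$ is excessive.

In the may case, $C[A]\xrightarrow{\ell}\sigma$ implies $v(C[B])=v(R)=1$ by the claim, so $u\ge g$.
Lemma~\ref{lem:envelope} gives $v\le u$, and hence $v(C[A])\le v(C[B])$ for all $C$.
Exchanging $S$ and $T$ gives equality.

In the fair case, $S$ and $T$ are also may equivalent.
The previous paragraph then gives $g(C[A])=g(C[B])\le v(C[B])$.
So $u\ge g$ again, and $v(C[A])=v(C[B])$ follows in the same way.

Finally, given an observer $O$, take $C=(L)([\,]\mid O[\omega\mapsto w])$, where $L$ contains the channels of $A$, $B$ and $O$, and $w\notin L$.
Lemma~\ref{lem:regroup}(3) yields $A\simeq B$.
\qed

\section{Proofs for Section~\ref{sec:spectrum}}
\label{app:spectrum}

By Theorem~\ref{thm:main}, it remains to prove $(\approx)\subsetneq(\eqF)$.

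\paragraph{Inclusion}
Work on the closed set $\{P\mid O:P\in\Proc,\ O\in\Proc^\omega\}$.
Call a payoff $g$ \emph{invariant} if $P\approx Q$ implies $g(P\mid O)=g(Q\mid O)$.
We show that if $g$ is invariant, then so is $v:=\Env g$.
Since $\one_\omega$ is invariant, this makes $m_\omega$ and then $r_\omega$ invariant, and the inclusion follows from (\ref{eq:char}).

Put $u(P\mid O):=\inf_{Q\approx P}v(Q\mid O)$.
Then $u$ is invariant and $g\le u\le v$.
If $u$ is excessive, then $u=v$ by Lemma~\ref{lem:envelope}, as required.
So fix $Q\approx P$.
We must show that $u$ is at most $v(Q\mid O)$ on the target of each internal transition of $P\mid O$.

If $O\to\theta$ moves alone, then $u(P\mid\theta)\le v(Q\mid\theta)\le v(Q\mid O)$.
Otherwise the target is $\sigma\mid\theta$ with $P\xrightarrow{\alpha}\sigma$, where either $\alpha=\tau$ and $\theta=\delta_O$, or $\alpha\in\Lab$ and $O\xrightarrow{\overline\alpha}\theta$.
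Take a matching $Q\stackrel{\alpha}{\Longrightarrow}\rho$, and let $Q_0,Q_1,\dots$ be its random run, kept constant after it stops.
Set $Z_n:=v(Q_n\mid O)$ if the first $n$ steps contain no visible action, and $Z_n:=v(Q_n\mid\theta)$ otherwise.

A silent transition of $Q_n$ can be performed next to any observer process.
A visible transition $Q_n\xrightarrow{\ell}\rho'$ is almost surely the only one in the run and has $\ell=\alpha$, so it gives $Q_n\mid O\to\rho'\mid\theta$.
Since $v$ is excessive, it follows that $\mathbb E Z_{n+1}\le\mathbb E Z_n$.
The run stops almost surely, so bounded convergence gives $v(\rho\mid\theta)=\lim_n\mathbb E Z_n\le v(Q\mid O)$.
By the invariance of $u$,
\[
u(\sigma\mid\theta)=u(\rho\mid\theta)\le v(\rho\mid\theta)\le v(Q\mid O).
\]

\paragraph{Strictness}
Suppose the only transition of $R$ is $R\to\rho$.
In (\ref{eq:parallel}) we then have $e_R=(\Env g)(\rho\mid\cdot)$, which is excessive and lies above $g(\rho\mid\cdot)$.
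So $g(R\mid\cdot)=g(\rho\mid\cdot)$ implies $(\Env g)(R\mid\cdot)=\Env e_R=(\Env g)(\rho\mid\cdot)$.
Taking $g=\one_\omega$ and then $g=1-m_\omega$ gives $\delta_R\eqF\rho$.

Now let
\[
B:=\tfrac12\tau.a\oplus\tfrac12\tau.\nil,\qquad
B_1:=\tfrac12\tau.B\oplus\tfrac12\tau.\nil,\qquad
B_2:=\tfrac14\tau.a\oplus\tfrac34\tau.\nil.
\]
By the preceding paragraph and convex combination, both $B_1$ and $B_2$ are fair equivalent to $\frac14\delta_a+\frac34\delta_\nil$.
If $B_1\approx B_2$, matching the transition of $B_1$ would make $B$ bisimilar to one of $B_2$, $a$ and $\nil$.
But $\approx$ is contained in $\eqD$ and so respects $m_\Lab$, whose values on $B$, $B_2$, $a$ and $\nil$ are $\frac12$, $\frac14$, $1$ and $0$.
Hence $B_1\not\approx B_2$.
\qed

\end{document}
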